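# Spectrality of self-similar measures with consecutive digits and arbitrary signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(\rho,\epsilon)$ for which the equal-weight self-similar measure of the maps $x\mapsto\epsilon_d\rho(x+d)$, $0\le d<n$, $\epsilon_d=\pm1$, is spectral. This extends the theorem of Liu and Wang from block-alternating signs to all sign patterns. It answers their question on spectrality for an odd number of blocks, and it yields exponentially many new spectral patterns.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $D_n=\{0,\dots,n-1\}$. A probability measure $\mu$ on $\mathbb R$ is *spectral*, with *spectrum* $\Lambda$, if $\{e(\lambda x)\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$. Fix $n\ge2$, $0<\rho<1$ and $\epsilon\in\{\pm1\}^{D_n}$. Let $\nu=\nu_{\rho,\epsilon}$ be the probability measure with
$$\nu=\frac1n\sum_{d\in D_n}\nu\circ\tau_d^{-1},\qquad \tau_d(x)=\epsilon_d\rho(x+d).$$

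**Known results.** The measure $\nu$ is known to be spectral exactly when $\rho^{-1}\in n\mathbb N$ in these cases:

- $\epsilon$ is constant (Dai, He and Lau [3]);
- $\epsilon_d=(-1)^d$ and $n$ is even (Wu [10]);
- $\epsilon_d=(-1)^{\lfloor d/m\rfloor}$ and $2m\mid n$ (Liu and Wang [7]).

Liu and Wang also proved non-spectrality when $\epsilon_d=(-1)^d$ and $\rho^{-1}$ is an integer coprime to $n$. They asked when $\nu$ is spectral for $\epsilon_d=(-1)^{\lfloor d/m\rfloor}$ and $n=(2N+1)m$.

Related work treats Moran and product-form variants [11, 12], contraction ratios for systems without reflections [8], and some systems with ratios of different moduli [9]. To my knowledge, none of it settles this question or treats general signs.

Call $\epsilon$ **antiperiodic** if there is $m$ with $2m\mid n$ and $\epsilon_{d+m}=-\epsilon_d$ for $0\le d<n-m$.

**Theorem.** *The measure $\nu_{\rho,\epsilon}$ is spectral if and only if $\rho^{-1}\in n\mathbb N$ and $\epsilon$ is constant or antiperiodic.*

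An antiperiodic pattern has $\sum\epsilon_d=0$, which gives the following.

**Corollary.** *Let $\epsilon_d=(-1)^{\lfloor d/m\rfloor}$ and $n>m$. Then $\nu_{\rho,\epsilon}$ is spectral if and only if $2m\mid n$ and $\rho^{-1}\in n\mathbb N$. In particular, for $n=(2N+1)m$ with $N\ge1$, it is not spectral for any $\rho$.*

Both directions of the Theorem go beyond the known cases. For even $n$ there are at least $2^{n/2}$ antiperiodic patterns, while [7] covers one for each divisor of $n/2$. The reduction in [7] to an infinite convolution uses a symmetry of $\nu$ that fails in general. For example, $\epsilon=(+,-,-,+)$ and $\rho=1/4$ give a spectral measure with mean $0$ whose support has convex hull $[-3/4,1]$.

**Quoted results.** Let $\delta_E$ be the uniform measure on a finite set $E$, and let $\mu_{\rho,E}=\delta_{\rho E}*\delta_{\rho^2E}*\cdots$. Call $(p,E,L)$ a Hadamard triple if $E,L\subset\mathbb Z$ have equal size and the matrix $(e(al/p))_{a\in E,l\in L}$ has orthogonal columns. We use three results, only in §3.

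- **(Q1)** [3] $\mu_{\rho,D_n}$ is spectral if and only if $\rho^{-1}\in n\mathbb N$.
- **(Q2)** [2] If $\#E\ge2$, the real zeros of $\widehat{\delta_E}$ lie in a lattice, and $\mu_{\rho,E}$ is spectral, then $\rho^{-1}\in\mathbb N$.
- **(Q3)** [1] If $(p,E_0,L_0)$, $(p,E_1,L_1)$ and $(p,E_0\oplus E_1,L_0\oplus L_1)$ are Hadamard triples, then $\mu_{1/p,\,E_0\oplus pE_1}$ is spectral.

**Borrowed ideas.** Lemmas 1 and 3 are versions of known facts about Moran measures; compare the lemma of Luo, Mao and Liu quoted in [7]. Applying Parseval's identity to cylinders follows [4, 6, 9]. The denominator bound in §5 is in [8]. The decay argument in §6 adapts [3], and the construction in §7 adapts [5]. All of these are proved here in the form needed.

## 2. Arithmetic progressions as convolution factors

All measures are compactly supported probability measures. Fix $a>0$ and $l\ge2$. A *selection* from a countable set $\Lambda$ is obtained by choosing one coset of $\frac1a\mathbb Z$ inside each coset of $\frac1{al}\mathbb Z$, and keeping the points of $\Lambda$ in the chosen cosets.

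**Lemma 1.** *$\Lambda$ is a spectrum of $\mu=\delta_{aD_l}*\theta$ if and only if every selection is a spectrum of $\theta$. In that case, for each $y$, the exponentials with frequencies in $\Lambda\cap(y+\frac j{al}+\frac1a\mathbb Z)$ have the same closed span in $L^2(\theta)$ for all integers $j$.*

*Proof.* Two points lie in a common selection exactly when their difference is not a zero of $\widehat{\delta_{aD_l}}$. So $\Lambda$ is orthogonal for $\mu$ if and only if all selections are orthogonal for $\theta$. Assume this.

Index the large cosets meeting $\Lambda$ by $C$, and the small cosets in $C$ by $j$. Then
$$\sum_{\lambda}|\hat\mu(s+\lambda)|^2=\sum_C\sum_jp_{C,j}(s)Q_{C,j}(s).$$
Here $Q_{C,j}$ is the sum of $|\hat\theta(s+\lambda)|^2$ over the points of $\Lambda$ in the small coset, and $p_{C,j}$ is the value of $|\widehat{\delta_{aD_l}}(s+\cdot)|^2$ on that coset. We have $\sum_jp_{C,j}=1$, and all $p_{C,j}(s)>0$ for $s$ outside a countable set. Bessel's inequality gives $\sum_C\max_jQ_{C,j}\le1$.

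For such $s$, the displayed sum therefore equals $1$ if and only if Parseval's identity for $e(-sx)$ holds for every selection. These exponentials span a dense subspace, which proves the equivalence. The spans in the last assertion are all the orthogonal complement of the rest of a selection. ∎

Let $\mathcal K$ be a Hilbert space and $V\subset\mathcal K^l$ a closed subspace. A *geometric basis* of $V$ is an orthogonal basis consisting of vectors $(z^cf)_{0\le c<l}$ with $|z|=1$. Its *shift* is the unitary $Y$ on $V$ that multiplies each basis vector by its own $z$. Every reducing subspace of $Y$ is spanned by eigenvectors. Let $V^\circ$ be the span of the vectors in $V$ that have only one nonzero coordinate.

**Lemma 2.**

(a) *$(Yv)_c=v_{c+1}$ for $c<l-1$, and $\|(Yv)_{l-1}\|=\|v_0\|$. The space $V^\circ$ reduces $Y$.*

(b) *On $V^\circ$, multiplication by $e(c/l)$ maps the $z$-eigenspace of $Y$ onto the $e(1/l)z$-eigenspace.*

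(c) *If $Y'$ is the shift of another geometric basis of $V$, then $Y=Y'$ on $V\ominus V^\circ$.*

*Proof.* The first formula holds on the basis, and the second follows since $Y$ is an isometry. So $Y$ shifts supports cyclically, which gives (a) and (b). For $v\in V\ominus V^\circ$, the vector $(Y-Y')v$ lies in $V\ominus V^\circ$ and is supported on the last coordinate. Hence it is $0$. ∎

**Lemma 3.** *If $\delta_{aD_k}*\delta_{bD_l}*\theta$ is spectral, with $a,b>0$ and $k,l\ge2$, then $a/b$ is rational. Moreover, in lowest terms, $l$ divides its numerator or $k$ divides its denominator.*

*Proof.* Take a spectrum $\Lambda\ni0$. By Lemma 1, the sets $\Lambda\cap\frac1a\mathbb Z$ and $\Lambda\cap\frac1a(\frac1k+\mathbb Z)$ give geometric bases of one nonzero subspace $V\subset L^2(\delta_{bD_l}*\theta)\subset L^2(\theta)^l$, with $z=e(b\lambda)$. If $V^\circ\ne0$, then $\frac ba\mathbb Z$ meets $\frac1l+\mathbb Z$ by Lemma 2(b). Otherwise $\frac ba(\frac1k+\mathbb Z)$ meets $\mathbb Z$ by Lemma 2(c). These give the two alternatives. ∎

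## 3. Notation, and the constant and block patterns

Put $\beta=1/\rho$, $h=(n-1)/2$, $K=\operatorname{supp}\nu$ and $D_\pm=\{d:\epsilon_d=\pm1\}$. Fractions $\beta=p/q$ are always in lowest terms. Let
$$F(t)=\int e(tx)\,d\nu(x),\qquad A(t)=\sum_{d\in D_+}e(dt),\qquad B(t)=\sum_{d\in D_-}e(dt).$$
Then
$$nF(\beta t)=A(t)F(t)+\overline{B(t)F(t)},\qquad \operatorname{Re}F(\beta t)=\frac{\sin\pi nt}{n\sin\pi t}\operatorname{Re}\big(e(ht)F(t)\big).\tag{1}$$
In particular, $\operatorname{Re}F(\beta t)=\operatorname{Re}F(t)$ for $t\in\mathbb Z$.

An *antiperiod* of a sequence $w:\mathbb Z\to\{\pm1\}$ is an integer $k$ with $w(\cdot+k)=-w$. If $m$ is the least positive one, the antiperiods are the odd multiples of $m$ and the periods are the even multiples. We extend $\epsilon$ with period $n$. It is then antiperiodic exactly when it has an antiperiod. Define two words
$$W^+(d)=\epsilon_d,\qquad W^-(d)=-\epsilon_{n-1-d}.$$

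Let $\Omega=\{\pm1\}\times D_n^{\mathbb N}$ carry the uniform product measure, with points $(o,d_1,d_2,\dots)$. Put
$$o_j=o\,\epsilon_{d_1}\cdots\epsilon_{d_j},\qquad \xi=\sum_{j\ge1}\rho^jo_jd_j,\qquad S(o,d_1,d_2,\dots)=(o_1,d_2,\dots).$$
Given $o=1$, the law of $\xi$ is $\nu$. Given $o=-1$, it is the reflection $\check\nu$. Let $c_j=d_j$ if $o_j=1$, and $c_j=n-1-d_j$ otherwise. Then
$$o_jd_j=c_j-h+ho_j,\qquad o_{j-1}=W^{o_j}(c_j).\tag{2}$$
The map $(c_1,S):\Omega\to D_n\times\Omega$ is a measure-preserving bijection.

**Constant patterns.** Here $\nu$ is a translate of $\mu_{\rho,D_n}$, so the Theorem is (Q1).

**Block patterns.** These are the patterns $\epsilon_d=\epsilon_0(-1)^{\lfloor d/m\rfloor}$ with $n=2mN$. The case $\epsilon_0=1$ is the theorem of [7]. The following argument covers both signs.

Here $W^+=W^-$. By (2), $c_j=b_j+m(1-\epsilon_0o_{j-1})/2$ with $b_j\in E_1:=D_m\oplus2mD_N$. The pairs $(b_j,o_j)$, $j\ge1$, are independent and uniform. Hence $\nu$ is a translate of $\mu_{\rho,E}$, where
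$$E=E_1\oplus\alpha D_2,\qquad \alpha=n-1-\epsilon_0m\rho>\max E_1.$$

Suppose $\nu$ is spectral. Lemma 3, applied to $\rho\alpha D_2$ and $\rho^2\alpha D_2$, shows that $\beta$ is rational. Then (Q2) gives $\beta\in\mathbb N$.

Let $\ell\mid n$ be prime, with valuation $v_\ell$. Write $E$ as a direct sum of progressions of prime length. Exactly $v_\ell(n)$ of them have length $\ell$; call their steps $a_i$. By Lemma 3, the numbers $v_\ell(a_i\rho^j)$ are distinct for distinct pairs $(i,j)$. So $v_\ell(\beta)>0$, and the $v_\ell(a_i)$ are distinct modulo $v_\ell(\beta)$. Thus $v_\ell(\beta)\ge v_\ell(n)$, and $n\mid\beta$.

Conversely, if $\beta=p\in n\mathbb N$, apply (Q3) to $pE=E_0\oplus pE_1$, with $E_0=\{0,p\alpha\}$, $L_0=\{0,\frac p{2m}\}$ and $L_1=\frac pmD_m\oplus\frac pnD_N$.

*From now on, $\epsilon$ is neither constant nor a block pattern.*

## 4. What a spectrum forces at the first level

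In this section $\Lambda$ is a spectrum of $\nu$.

**Lemma 4.** *The measures $\nu_w=n^{-k}\nu\circ\tau_w^{-1}$, $w\in D_n^k$, are mutually singular, where $\tau_w=\tau_{w_1}\circ\dots\circ\tau_{w_k}$. Moreover,*
$$\sum_{\lambda\in\Lambda}|\widehat{f\nu}(\pm\rho\lambda)|^2=n\|f\|^2\qquad(f\in L^2(\nu)).\tag{3}$$

*Proof.* Write $\nu_w=\phi_w\nu$. Parseval's identity for $\phi_w\cdot(f\circ\tau_w^{-1})$ gives
$$n^{-k}\sum_\lambda|\widehat{f\nu}(\pm\rho^k\lambda)|^2=\int|f|^2\,(\phi_w\circ\tau_w)\,d\nu,$$
with a sign depending on $w$. For real $f$ the sign is irrelevant. So $\psi_k:=\phi_w\circ\tau_w$ depends only on $k$, and it is positive $\nu$-a.e.

The chain rule gives $\psi_1\circ\tau_w=\psi_{k+1}/\psi_k$ for all $w\in D_n^k$. Thus $\psi_1$ is a tail function of the digits, and it is constant by Kolmogorov's zero-one law.

Let $a=\min K$ and $b=\max K$. The point $a$ lies in only one set $\tau_dK$. Indeed, digits of equal sign give different minima, while $a=\rho(a+d)=-\rho(b+d')$ forces $a\ge0$ and then $d=d'=0$. Hence $\psi_1=1$, and so $\psi_k=1$ for all $k$. Both claims follow, the other sign in (3) by conjugating $f$. ∎

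We use matrices indexed by $\rho\Lambda$ whose $(\gamma,\gamma')$ entry is a function of $t=\gamma-\gamma'$, called the *kernel*. For such a matrix $R$, let $R[a]$ have kernel multiplied by $e(at)$. This is conjugation by a diagonal unitary. Write $R\perp R'$ if the ranges are orthogonal.

Let $P^\pm$ have kernel $F(\pm t)/n$. Up to transposition, $P^{\epsilon_d}[\epsilon_dd]$ is the matrix of multiplication by the indicator $\phi_d$ in the exponential basis. So $P^\pm$ are orthogonal projections, and $\sum_dP^{\epsilon_d}[\epsilon_dd]=I$. Put
$$Q_c^+=P^+[-c],\qquad Q^-_c=P^-[-c-n+1]\qquad(c\in\mathbb Z).$$
Say that the pair $(\sigma,c)$ *reads* $W^\sigma(x-c)$ at each integer $x\in[c,c+n)$. Translating the last identity and its complex conjugate gives
$$\sum_{(\sigma,c)\text{ reading }s\text{ at }x}Q_c^\sigma=I\qquad(x\in\mathbb Z,\ s=\pm1).\tag{4}$$
Hence **distinct pairs that read the same sign at some position have orthogonal projections.**

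Call $\epsilon$ *exceptional* if $W^-=-W^+$ and the sequence $w=\cdots W^+W^-W^+W^-\cdots$ has least antiperiod $m<n$. Then $n/m$ is odd and at least $3$.

An exceptional $\epsilon$, extended with period $n$, has no period or antiperiod in $(0,n)$. Otherwise both $\epsilon_d\epsilon_{d+1}$ and $w(d)w(d+1)$ would have a proper period on $\mathbb Z/n\mathbb Z$, and so be orthogonal to $e(d/n)$. This is impossible because they differ at exactly one point.

**Proposition 5.** *Let $k$ range over the integers.*

(i) *If $\epsilon$ has least antiperiod $m$, there is $\kappa\in\mathbb Z$ such that $P^+\perp P^+[k]$, $P^-\perp P^-[k]$ and $P^+\perp P^-[\kappa+k]$ whenever $m\nmid k$.*

(ii) *If $\epsilon$ is exceptional, then $P^+=P^-[1]$. Also $P^+\perp P^+[k]$ unless $2n\mid k$ or $k\equiv m\pmod{2m}$.*

(iii) *In all other cases, $P^+\perp P^+[k]$ whenever $n\nmid k$.*

*Proof.* Put $T_c=Q_c^++Q_c^-$ and $Z_c=Q_c^+-Q_c^-$. By (4), any $n$ consecutive $T_c$ sum to $2I$. So $T_{c+n}=T_c$. For $0<k<n$, let
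$$\mathcal C_k=\{(\sigma,\tau):W^\sigma(d+k)=-W^\tau(d)\text{ for }0\le d<n-k\}.$$
Then $Q_0^\sigma Q_k^\tau=0$ unless $(\sigma,\tau)\in\mathcal C_k$. Also $(+,+)\in\mathcal C_k$ if and only if $(-,-)\in\mathcal C_k$.

*The case $W^+=W^-$.* Here $T_0$ is a nonzero projection, so $T_0T_k\neq0$ for some $0<k<n$. For every such $k$ we also have $T_kT_n\ne0$. So $\mathcal C_k$ and $\mathcal C_{n-k}$ are both nonempty, and $k$ is an antiperiod of $\epsilon$. Thus $\epsilon$ is antiperiodic, and (i) holds with $\kappa=1-n$.

*The case $W^+\ne W^-$.* Let $\eta=-1$ if $\epsilon$ is exceptional and $\eta=1$ otherwise. We claim that
$$Z_nT_k=\eta Z_0T_k\qquad(0<k<n).\tag{5}$$

Suppose $\#\mathcal C_k\le1$. Then $Z_0T_k=\sigma T_0T_k$ for a sign $\sigma$, and translating by $n$ gives $Z_nT_k=Z_0T_k$. If $\#\mathcal C_{n-k}\le1$, the same follows from $T_kZ_n=\tau T_kT_n$. For exceptional $\epsilon$ these sets have even size, so one is empty and both sides of (5) vanish.

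Suppose instead that both sets have at least two elements. Then there are signs $s,s'$ such that $\mathcal C_k$ contains both pairs $(\sigma,s\sigma)$ and $\mathcal C_{n-k}$ contains both pairs $(\sigma,s'\sigma)$. The nonempty set $\{d:W^+(d)\ne W^-(d)\}$ is therefore invariant under adding $k$ modulo $n$. So it meets $[0,\min(k,n-k))$, and neither set contains a further pair. This gives
$$Z_0T_k=sT_0Z_k=ss'Z_nT_k.$$

If $ss'=-1$, the sequence $\cdots W^+W^-W^+W^-\cdots$ has antiperiod $k$ or $n-k$, and period $2n$. Its least antiperiod thus divides $n$, so $W^-=\pm W^+$. Hence $\epsilon$ is exceptional. Conversely, if $\epsilon$ is exceptional, then $ss'=1$ would make $k$ a period or antiperiod of $\epsilon$, which was excluded above. This proves (5).

Summing (5) over $k$ gives $(Z_n-\eta Z_0)(2I-T_0)=0$. On $\ker(2I-T_0)$ the projections $Q_0^\pm,Q_n^\pm$ act as the identity, so $Z_0$ and $Z_n$ vanish there. Therefore $Z_n=\eta Z_0$, that is,
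$$Q^\sigma_{c+n}=Q_c^{\eta\sigma}.$$

Each pair $(\sigma,c)$ thus belongs to a chain $(\eta^j\sigma,c+jn)$, $j\in\mathbb Z$, which has a single projection and reads a two-sided sequence. Distinct chains have orthogonal projections unless their sequences are opposite everywhere. This gives (ii), (iii) and the first two relations of (i). For the last relation, $Q_0^+Q_k^-\neq0$ forces $W^+(\cdot+k)=-W^-$ on $\mathbb Z$, which determines $k$ modulo $2m$. ∎

## 5. Patterns that are not antiperiodic

Suppose that $\nu$ is spectral and $\epsilon$ is not antiperiodic. We derive a contradiction.

### 5.1. Exceptional patterns with $m\ne2$

Let $R^\pm$ be the projections with kernels $F(\pm\rho t)/n^2$. Put $R_c^+=R^+[-\rho c]$ and $R_c^-=R^-[-\rho(c+n-1)]$. As in (4),
$$\sum_{(\sigma,c)\text{ reading }s\text{ at }x}R_c^\sigma=P^s[-\rho x].$$
Choose $\sigma$ with $W^\sigma(m)=1$, so that $W^\sigma(0)=W^\sigma(2m)=-1$. By Proposition 5(ii),
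$$R_0^\sigma\le P^+[-\rho m]=P^-[1-\rho m]=\sum_{(\tau,c)\text{ reading }-1\text{ at }m}R_c^\tau[1].$$

Each pair $(\tau,c)$ in this sum reads a sign at some $y\in\{0,2m\}$, and $R_0^\sigma\le P^-[-\rho y]=P^+[-1-\rho y]$.

- If it reads $+1$ at $y$, then $R_c^\tau[1]\le P^+[1-\rho y]$. We have $P^+\perp P^+[2]$ because $m\ne2$.
- If it reads $-1$ at $y$, then $m\neq1$ and $R_c^\tau[1]\le P^+[-\rho y]$. We have $P^+\perp P^+[1]$.

So $R_0^\sigma$ is orthogonal to every term of the sum. Then $R_0^\sigma=0$, which is false.

### 5.2. The remaining patterns

In case (iii) of Proposition 5, put $E=D_n$ and $n'=n$. In the exceptional case with $m=2$, put $E=D_2\oplus4D_{n/2}$ and $n'=2n$; here $n/2$ is odd. Let $\nu_k$ be the image of $\nu$ under $x\mapsto\rho^kx$, and let $\Lambda$ be any spectrum of $\nu$.

**Step 1: removing the reflections.** By Proposition 5, $\sum_{a\in E}P^+[a]$ is a projection. Its diagonal entries are $1$, so it is $I$. Hence the functions $e(\gamma(a+x))$, $\gamma\in\rho\Lambda$, are orthonormal in $L^2(\delta_E\times\nu)$. By (3), their span contains every function supported on one value of $a$. So they are complete.

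Thus every spectrum of $\nu$ is a spectrum of $\delta_{\rho E}*\nu_1$. By Lemma 1, applied to one progression at a time, $\Lambda$ is a spectrum of
$$\delta_{\rho E}*\cdots*\delta_{\rho^kE}*\nu_k\qquad\text{for every }k.\tag{6}$$

**Step 2: $\beta=p/q$ with $n\mid p$, and $\Lambda-\Lambda\subset\frac\beta{n'}\mathbb Z$.** Let $aD_l$ be one of the progressions making up $E$. Lemma 3 gives $\beta=p/q$ with $l\mid p$ or $l\mid q$.

Since $F(\rho^kt)\to1$, (6) shows that the differences of $\Lambda^*=n'\rho\Lambda$ lie in $\bigcup_{k\ge0}\beta^k\mathbb Z$. Let $M\ge0$ be maximal such that they all lie in $p^M\mathbb Z[1/q]$. They lie in the union of the groups
$$G_1=q^{-M}\mathbb Z,\qquad G_2=p^{M+1}\mathbb Z[1/q].$$
Choose $x,y\in\Lambda^*$ with $x-y\notin G_2$. If some $z\in\Lambda^*$ had $z-x\notin G_1$, both $z-x$ and $z-y$ would lie in $G_2$. So all differences lie in $G_1$.

By Lemma 1 and (6), $\Lambda-\Lambda$ meets $\frac{\beta^k}a(\frac1l+\mathbb Z)$ for every $k$. If $l\mid q$, these numbers have unbounded denominators. Hence $l\mid p$, and so $n\mid p$.

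Finally, take $k=1$ and the progression with $al=n'$. It gives a difference of $\Lambda^*$ in $1+l\mathbb Z$. So $M=0$, which completes this step.

**Step 3: children are spectra.** A *child* of $\Lambda$ is a nonempty set $\rho\Lambda\cap(y+\mathbb Z)$. When $E=D_n$, a child is a selection by Step 2, and hence a spectrum of $\nu$.

In the exceptional case, select first for $D_2$ and then for $4D_{n/2}$. This places the child in a spectrum of $\nu$ whose other points lie in $y\pm\frac14+\mathbb Z$. By Step 2, differences in any spectrum lie in $\frac1{2q}\mathbb Z$, and $q$ is odd. So there are no other points.

**Step 4: children are real.** Call a spectrum $\Gamma$ *real* if $A(t)F(t)$ and $B(t)F(t)$ are real for all $t\in\rho(\Gamma-\Gamma)$.

When $E=D_n$, Step 1 and (1) give $(A+B)F=0=AF+\overline{BF}$ at all such $t\neq0$. So every spectrum is real.

In the exceptional case, let $\Gamma\subset y+\mathbb Z$ be a child. By Lemma 1 there is another child $\Gamma'\subset y+\frac12+\mathbb Z$. For $t\in\Gamma-\Gamma'$, the identity $P^+=P^-[1]$ says that $F(t)$ is purely imaginary. Also $n\rho t\notin\mathbb Z$, since $n\mid p$ and $q$ is odd. By (1), $G(\rho t)$ is purely imaginary, where $G(s)=e(hs)F(s)$. Polarizing (3) for the spectrum $\Gamma'$ gives
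$$nG(\rho(\gamma_1-\gamma_2))=\sum_{\gamma'\in\Gamma'}G(\rho(\gamma_1-\gamma'))\overline{G(\rho(\gamma_2-\gamma'))}\in\mathbb R\qquad(\gamma_1,\gamma_2\in\Gamma).$$
Since $\epsilon$ is a palindrome, $e(-hs)A(s)$ and $e(-hs)B(s)$ are real. So $\Gamma$ is real.

**Step 5: the contradiction.** Let $\mathcal R$ be the family of all children of spectra of $\nu$. It consists of real spectra and is closed under taking children. Condition on $o=1$, and write $\omega_j=\epsilon_{d_j}$ and $\hat f(t)=\mathbb E[f\,e(t\xi)]$.

We claim that $\hat f$ is real on $\Lambda-\Lambda$ for every $\Lambda\in\mathcal R$ and every real function $f(\omega_1,\dots,\omega_k)$. This is clear for $k=0$. For the induction step, take $f=\mathbf 1_{\{\omega_1=\pm1\}}\,g(\omega_2,\dots,\omega_k)$. Then $n\hat f(\beta t)$ equals $A(t)\hat g(t)$ or $\overline{B(t)\hat g(t)}$.

Let $t=\gamma-\gamma'$ with $\gamma,\gamma'\in\rho\Lambda$, and let $\Gamma$ be the child containing $\gamma$. Expanding $e(\gamma'x)$ in the basis $\Gamma$ gives
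$$A(t)\hat g(t)=\sum_{\gamma''\in\Gamma}\hat g(\gamma-\gamma'')\,A(\gamma''-\gamma')F(\gamma''-\gamma')\in\mathbb R.$$
The same holds for $B$, which proves the claim.

Fix $\Lambda\in\mathcal R$, and let $m_\pm(t)$ be the mean of $e(dt)$ over $D_\pm$. For $\lambda\in\Lambda-\Lambda$, the claim shows that the continuous function
$$\Psi(\omega)=\mathbb E[e(\lambda\xi)\mid\omega]=\prod_{j\ge1}m_{\omega_j}(o_j\rho^j\lambda)$$
is real for every sign sequence $\omega$. By Lemma 4, $\omega_1$ is a nonconstant element of $L^2(\nu)$. So we can choose $\lambda\ne0$ and $\omega$ with $\Psi(\omega)\ne0$.

Now reverse $\omega_j$ and $\omega_{j+1}$. This reverses $o_j$ and no other $o_i$. If $\bar d_\pm$ is the mean of $D_\pm$, then $\Psi$ is multiplied by
$$1\pm2\pi i\lambda\rho^j\big((1+\rho)\bar d_++(1-\rho)\bar d_-\big)+O(\rho^{2j}).$$
This is not real for large $j$, a contradiction. ∎

## 6. Antiperiodic patterns: necessity of $\beta\in n\mathbb N$

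Let $m$ be the least antiperiod of $\epsilon$. Since $\epsilon$ is not a block pattern, $m\ge2$, $n\ge4$, and each $W^\sigma$ is nonconstant on $[0,m)$ and on $[n-m,n)$. Also, two adjacent digits have the same sign.

We work in $\mathcal L=L^2(\Omega)$, with $e_\gamma=e(\gamma\xi)$. Thus $\langle e_\gamma,e_{\gamma'}\rangle=\operatorname{Re}F(\gamma-\gamma')$. A set $\Gamma$ is *orthonormal* if the $e_\gamma$, $\gamma\in\Gamma$, are orthonormal, and $V(\Gamma)$ denotes their closed span. Let $\Theta(y)$ be the function equal to $1$ when $o=1$ and to $e(y)$ when $o=-1$.

Identify $\mathcal L$ with $\mathbb C^n\otimes\mathcal L$ through $(c_1,S)$, and put $\chi_y(c)=e(yc)$. By (2),
$$e_\gamma=\chi_y\otimes\Theta((1-n)y)\,e_{\rho\gamma}\qquad\text{if }\rho\gamma\in y+\mathbb Z.\tag{7}$$
So an orthonormal $\Gamma$ gives a geometric basis of $V(\Gamma)$. The sets $\Gamma_y=\rho\Gamma\cap(y+\mathbb Z)$ are orthonormal, and the $e(y)$-eigenspace of the shift is
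$$\chi_y\otimes\Theta((1-n)y)V(\Gamma_y).\tag{8}$$

**Lemma 6.** *Let $\Gamma,\Gamma'$ be orthonormal, with $V(\Gamma)=\Theta(\theta)V(\Gamma')$ and $2\theta\notin\mathbb Z$. Then $V(\Gamma)$ is invariant under multiplication by $o$. In particular, $V(\Gamma)=V(\Gamma')$.*

*Proof.* Decompose $\mathcal L$ according to the value $(c,\sigma)$ of $(c_1,o_1)$. On that summand, $o=W^\sigma(c)$. By (7), the block of the projection onto $V(\Gamma)$ in row $(c,\sigma)$ and column $(c+k,\tau)$ is independent of $c$. Call it $\phi_{\sigma\tau}(k)$.

The projection onto $V(\Gamma')$ has the same property, and the two projections are conjugate by $\Theta(\theta)$. The numbers $1,e(\theta),e(-\theta)$ are distinct. Hence, if $\phi_{\sigma\tau}(k)\ne0$, then
$$W^\sigma(c)-W^\tau(c+k)\quad\text{is constant on }\{c:\ c,\ c+k\in D_n\}.$$
Call a nonzero block *bad* if this constant is nonzero. We must show that no block is bad. For a bad block, both words are constant on the relevant ranges, so $n-|k|<m$.

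Suppose a bad block exists. Taking adjoints, we may assume it is $\phi_{\sigma\tau}(n-s)$ with $0<s<m$. Then $W^\sigma$ is constant on $[0,s)$.

Put $\Phi(k)=\sum_{\tau'}\phi_{\sigma\tau'}(k)\phi_{\sigma\tau'}(k)^*$. Since the operator is a projection,
$$\sum_{k=-c}^{n-1-c}\Phi(k)=\phi_{\sigma\sigma}(0)\qquad(c\in D_n).$$
Comparing $c=s-1$ with $c=s$ gives $\Phi(-s)=\Phi(n-s)\ne0$. So some block $\phi_{\sigma\tau'}(-s)$ is nonzero. It is not bad, as $n-s>m$. Hence $W^\sigma(c)=W^{\tau'}(c-s)$ for $s\le c<n$, and so for all $c\in\mathbb Z$ by antiperiodicity.

If $\tau'=\sigma$, then $s<m$ is a period, which is impossible. If $\tau'=-\sigma$, then $W^\sigma(c)=-W^\sigma(s-1-c)$, which contradicts constancy on $[0,s)$. ∎

Call a nonempty orthonormal set $\Gamma\subset y+\mathbb Z$ **good** if $V(\Gamma)=V(\Gamma')$ for some orthonormal $\Gamma'\subset y'+\mathbb Z$ with $y'-y\in\frac1n\mathbb Z\setminus\mathbb Z$. Translates of good sets are good.

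Two facts hold for any orthonormal $\Gamma$ in a coset of $\mathbb Z$, with $V=V(\Gamma)$.

- **(F1)** If $V^\circ\ne0$, then $\beta=p/q$ with $n\mid p$. Indeed, $\rho\mathbb Z$ meets $\frac1n+\mathbb Z$ by Lemma 2(b).
- **(F2)** If $V=V^\circ$, then every nonempty $\Gamma_y$ is good and $V(\Gamma_y)$ is invariant under $o$. Indeed, Lemma 2(b) and (8) give $V(\Gamma_y)=\Theta(1/n)V(\Gamma_{y+1/n})$, and Lemma 6 applies.

**Lemma 7.** *If $\nu$ is spectral, a good set exists.*

*Proof.* Let $\Lambda\ni0$ be a spectrum. By (1), each $\Lambda_y=\rho\Lambda\cap(y+\mathbb Z)$ is orthonormal in $\mathcal L$. Take $\kappa$ from Proposition 5(i), and let $\Pi$ have kernel
$$\frac1{2m}\big(F(t)+e(\kappa t)F(-t)\big)\mathbf 1_{\mathbb Z}(mt).$$
It is a weak limit of averages of $\frac n{2m}(P^++P^-[\kappa])[mk]$ over $k$. So the positive operators $\Pi[c]$, $c\in D_m$, have orthogonal ranges. Their sum has kernel $\operatorname{Re}F(t)\mathbf 1_{\mathbb Z}(t)$, so it is $I$. Hence they are projections, and $\sum_ce(-jc/m)\Pi[c]$ is unitary.

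The entries of this unitary are $\langle\Theta(\kappa j/m)e_\gamma,e_{\gamma'}\rangle$ when $\gamma-\gamma'\in j/m+\mathbb Z$, and $0$ otherwise. Therefore
$$V(\Lambda_0)=\Theta(\kappa j/m)V(\Lambda_{j/m})\qquad(j\in\mathbb Z).$$
If $m\nmid2\kappa$, take $j=1$ and use Lemma 6. If $m\mid2\kappa$ and $m\ge3$, take $j=2$. If $m=2$ and $\kappa$ is even, take $j=1$. In each case $\Lambda_0$ is good.

There remains the case $m=2$ with $\kappa$ odd. Then $4\mid n$, the pattern repeats $\pm(+,-,-,+)$, and $o=o_1\epsilon_{c_1}$. With $\Gamma=\Lambda_0$ and $\Gamma'=\Lambda_{1/2}$, we have $V:=V(\Gamma)=oV(\Gamma')$. Let $Y,Y'$ be the two shifts, and put $U=oY'o$ on $V$. Then $U$ shifts supports cyclically, $V^\circ$ reduces $U$, and
$$(Uv)_c=(-1)^{c+1}v_{c+1}\qquad(c<n-1).$$

If $v\in V\ominus V^\circ$ is supported on $\{n-2,n-1\}$, then each of $(Y\pm U)v$ is supported on one coordinate. So both vanish, and $v=0$. Every vector $(Y^2+U^2)v$ is supported on $\{n-2,n-1\}$. Hence $U^2=-Y^2$ on $V\ominus V^\circ$.

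If $V=V^\circ$, we are done by (F2). Otherwise, comparing eigenvalues gives $2\rho t\in\frac12+\mathbb Z$ for some $t\in\frac12+\mathbb Z$. So $\beta$ is rational with $v_2(\beta)=1$, and (F1) forces $V^\circ=0$.

Write the spaces (8) for $\Gamma$ and $\Gamma'$ as $\chi_y\otimes V_y$ and $\chi_y\otimes V'_y$. The $1$-eigenspace of $Y^2$ is then
$$(\chi_0\otimes V_0)\oplus(\chi_{1/2}\otimes V_{1/2})=(\epsilon\chi_{1/4}\otimes oV'_{1/4})\oplus(\epsilon\chi_{-1/4}\otimes oV'_{-1/4}).$$
The pairs $\{\chi_0,\chi_{1/2}\}$ and $\{\epsilon\chi_{\pm1/4}\}$ are orthogonal bases of one plane, and all transition coefficients have modulus $1/\sqrt2$. Hence $V_0=oV'_{1/4}$. This says $V(\Gamma_0)=\Theta(3/4)V(\Gamma'_{1/4})$, so $\Gamma_0$ is good by Lemma 6. ∎

**Lemma 8.** *If $\Gamma$ is good, then $\beta=p/q$ with $n\mid p$, every nonempty $\Gamma_y$ is good, and $V(\Gamma)=\mathcal L$.*

*Proof.* Let $V=V(\Gamma)=V(\Gamma')$ as in the definition. Choose $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$ with $\langle e_\gamma,e_{\gamma'}\rangle\ne0$. Then $\gamma\ne\gamma'$.

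If $V^\circ=0$, the two shifts agree by Lemma 2(c). So $\rho(\gamma-\gamma')\in\mathbb Z$. By (7) and (8), $\Gamma_{\rho\gamma}$ and $\Gamma'_{\rho\gamma}$ have the same span, and $\langle e_{\rho\gamma},e_{\rho\gamma'}\rangle\neq0$. We can repeat the argument with these sets. It cannot continue forever, since $0\ne\rho^k(\gamma-\gamma')\to0$. So (F1) applies at some stage, and $n\mid p$.

If $V\neq V^\circ$, Lemma 2(c) gives an element of $\Gamma-\Gamma'$ in $\beta\mathbb Z\subset\frac1q\mathbb Z$. This element also lies in $\frac1n\mathbb Z\setminus\mathbb Z$, which contradicts $\gcd(n,q)=1$. So $V=V^\circ$, and (F2) applies. It follows that
$$V=\mathbb C^n\otimes\overline{\textstyle\sum_yV(\Gamma_y)},$$
where each $V(\Gamma_y)$ is invariant under $o$.

By induction on $k$, the span of every good set is invariant under multiplication by all functions of $(o,d_1,\dots,d_k)$. It contains a unimodular function, so it is $\mathcal L$. ∎

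**Completion of the proof of necessity.** By Lemmas 7 and 8, it remains to exclude $q>1$. Suppose $q>1$. We first show that, for some $\alpha>0$,
$$|F(t)|\le C(\log|t|)^{-\alpha}\qquad(|t|\ge2).\tag{9}$$

Two adjacent digits have the same sign, so (1) gives $|F(\beta s)|\le\frac{n-2+2|\cos\pi s|}{n}|F(s)|$. Write $|t|=\beta^Lt_0$ with $t_0\in[1,\beta)$. Call $i$ *close* if $\beta^it_0$ is at distance less than $1/(2p)$ from an integer $K_i$.

If $i$ and $i+1$ are close, then $qK_{i+1}=pK_i$. So a run $i,\dots,i+l$ of close indices gives $q^l\mid K_i$, and hence $l\le C(i+1)$. Thus at least $c\log L-C$ indices below $L$ are not close. Each contributes a factor bounded away from $1$, which proves (9).

Fix $s$ with $|\operatorname{Re}F(s)|<1$, and let $\Gamma\subset\mathbb Z$ be good. Let $\mathcal A$ be a nonempty class of $\Gamma$ modulo $p^k$. By Lemma 8, $\rho^k\mathcal A$ is good, so it gives an orthonormal basis of $\mathcal L$. The function
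$$g_{\mathcal A}(o_k)=\mathbb E\Big[e\Big((s-\gamma)\sum_{j\le k}\rho^jo_jd_j\Big)\,\Big|\,o_k\Big]$$
does not depend on $\gamma\in\mathcal A$, and $\langle e_s,e_\gamma\rangle=\langle g_{\mathcal A}(o)e_{\rho^ks},e_{\rho^k\gamma}\rangle$. Parseval's identity and Cauchy–Schwarz give
$$\sum_{\mathcal A}\|g_{\mathcal A}\|^2=1,\qquad|\langle e_s,e_\gamma\rangle|^2\le\|g_{\mathcal A}\|^2\,|F(\rho^k(s-\gamma))|^2.\tag{10}$$

Since $q>1$, we can choose $\delta>0$ with $\beta^{1+\delta}<p$. Take $k_0$ large and put $k_{i+1}=\lfloor(1+\delta)k_i\rfloor$. The integers $\gamma$ with $p^{k_i}/2\le|\gamma|<p^{k_{i+1}}/2$ are distinct modulo $p^{k_{i+1}}$. They satisfy
$$\rho^{k_{i+1}}|s-\gamma|\ge\tfrac14(p/\beta^{1+\delta})^{k_i}.$$
By (9) and (10), those in $\Gamma$ contribute $O(k_i^{-2\alpha})$ to $\sum_\gamma|\langle e_s,e_\gamma\rangle|^2$. These bounds are summable. Hence
$$\sum_{\gamma\in\Gamma,\ |\gamma|\ge R}|\langle e_s,e_\gamma\rangle|^2\to0\qquad(R\to\infty),$$
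uniformly over good sets $\Gamma\subset\mathbb Z$.

But if $\Gamma\ni0$ is good, then so is $\rho^k(\Gamma\cap p^k\mathbb Z)\subset q^k\mathbb Z$. Parseval's identity for these sets gives $1=|\operatorname{Re}F(s)|^2+o(1)$ as $k\to\infty$, a contradiction. So $\beta\in n\mathbb N$. ∎

## 7. Antiperiodic patterns: sufficiency

Keep the notation of §6. Let $\beta=p\in n\mathbb N$ and $n=2mN$.

**Lemma 9.** *There is $\delta>0$ such that, for every $s\in\mathbb R$ and every function $g(o)$, some $z\in\mathbb Z$ satisfies $|\langle ge_s,e_z\rangle|\ge\delta\|g\|$.*

*Proof.* We may take $s\in[0,1]$ and $\|g\|=1$. By compactness, it suffices to find a nonzero coefficient for each $(s,g)$. So we must show that the measure $e(sx)\big(g(1)\nu+g(-1)\check\nu\big)$ has nonzero image in $\mathbb R/\mathbb Z$. Note that $|\xi|\le(n-1)/(p-1)$.

If $p\ge2n$, then $K\subset(-\frac12,\frac12)$, and a zero image forces $\nu=\check\nu$. With $b=\max K$, this gives $b=\rho(b+\max D_+)=\rho(b+\max D_-)$, which is impossible.

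Now let $p=n$, so $K\subset[-1,1]$. By (1), $\operatorname{Re}F$ vanishes on $\mathbb Z\setminus\{0\}$. Thus $\frac12(\nu+\check\nu)$ projects to Lebesgue measure on $\mathbb R/\mathbb Z$, and $\nu$ is absolutely continuous. It suffices to show that $|K\cap(K+j)|=0$ for integers $j\ne0$, and that $b_j:=|K\cap(j-K)|=0$ for all integers $j$.

Comparing Lebesgue measures in $nK=\bigcup_d\epsilon_d(K+d)$ shows that these pieces are essentially disjoint. Two adjacent digits of equal sign then give $|K\cap(K\pm1)|=0$. Larger shifts are trivial. The same set equation now yields
$$nb_j\le\sum_{\epsilon_d=\epsilon_{d'}}b_{\epsilon_dnj-d-d'}.\tag{11}$$

Summing over $j$ gives $n\sum_ib_i\le\sum_ib_i\,\#\{d\in D_n:\epsilon_d=\epsilon_{-i-d}\}$. So $b_i\neq0$ forces $\epsilon_{-i-d}=\epsilon_d$ for all $d$. This determines $i$ modulo $2m\ge4$. It also forces $|i|\le1$, so at most one $b_i$ is nonzero.

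For that $i$, (11) requires that every $d\in D_n$ have a partner $d'\in D_n$ with $d+d'=i(\epsilon_dn-1)$. Both signs occur, so $i=0$. This fails for $d=1$. ∎

**Lemma 10.** *Some $\Gamma\subset\mathbb Z$ gives an orthonormal basis of $\mathcal L$.*

*Proof.* For $a\in\mathbb Z$, let $\mathcal L_{k,a}=\{e_a\cdot(f\circ S^k):f\in\mathcal L\}$. Since $e_{pz}=e_z\circ S$ for integers $z$, this space depends only on $a$ modulo $p^k$. By (7),
$$\mathcal L_{k,a}=\bigoplus_{l\in D_n}\mathcal L_{k+1,\,a+p^{k+1}l/n}.$$

Call a finite set $\Sigma\subset\mathbb Z$ a *level-$k$ system* if $\mathcal L$ is the orthogonal sum of the $\mathcal L_{k,a}$, $a\in\Sigma$. A system is orthonormal, and it extends to a system of each higher level. The set $\{0\}$ is a level-$0$ system.

Let $\Sigma$ be a system and $0\neq r\perp V(\Sigma)$. Extend $\Sigma$ to a level-$k$ system $\Sigma'$, and put $r_k=\mathbb E[r\mid o,d_1,\dots,d_k]$. The component of $r_k$ in $\mathcal L_{k,a}$ has the form $e_a\cdot\big((g_a(o)e_{-\rho^ka})\circ S^k\big)$. Hence
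$$\sum_{a\in\Sigma'}\|g_a\|^2=\|r_k\|^2,\qquad\langle r_k,e_{a+p^kz}\rangle=\langle g_ae_{-\rho^ka},e_z\rangle.$$

Since $\#D_+=\#D_-$, the variable $S^k$ is independent of $(o,d_1,\dots,d_{k-1})$. So for $a\in\Sigma$ we have $\mathbb E[r\bar e_a\mid S^k]\to\langle r,e_a\rangle=0$ in $\mathcal L$. As $r_k\to r$, it follows that $\|g_a\|\to0$ for these $a$.

Using Lemma 9, move each $a\in\Sigma'\setminus\Sigma$ within its class modulo $p^k$ so that $|\langle r_k,e_a\rangle|\ge\delta\|g_a\|$. For large $k$ we obtain a system $\Sigma''\supset\Sigma$ with
$$\sum_{a\in\Sigma''}|\langle r,e_a\rangle|^2\ge\tfrac12\delta^2\|r\|^2.$$

So we can enlarge any system to reduce the squared distance of a given vector from its span by the factor $1-\delta^2/2$. Do this infinitely often for each vector of a countable dense set, and let $\Gamma$ be the union of the systems. ∎

**Completion of the proof of sufficiency.** Put
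$$L=\Big\{\frac im+\frac jn:\ i\in D_m,\ j\in D_N\Big\},\qquad\#L=n/2.$$
A difference $t$ of two distinct elements of $L$ lies in $\frac1n\mathbb Z\setminus\mathbb Z$ and satisfies $e(mt)\ne-1$. So $\sum_de(dt)=0$, and antiperiodicity gives $\sum_d\epsilon_de(dt)=0$. Thus $A(t)=B(t)=0$, and $L$ is a spectrum of both $\delta_{D_+}$ and $\delta_{-D_-}$.

Condition on $o=1$. Then $S$ is still uniformly distributed on $\Omega$. Given $S$, the variable $o_1d_1$ is uniform on $D_+$ or on $-D_-$. With $\Gamma$ from Lemma 10, the functions
$$e\big(p(l+\gamma)\xi\big)=e(l\,o_1d_1)\cdot(e_le_\gamma)\circ S\qquad(l\in L,\ \gamma\in\Gamma)$$
therefore form an orthonormal basis of the conditioned $L^2$ space. They are functions of $\xi$, whose law is $\nu$. Hence $p(L+\Gamma)$ is a spectrum of $\nu$.

Together with §§3, 5 and 6, this proves the Theorem. ∎
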